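\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb{R}}
\def\RR{\mathbb{R}^d}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\F{\mathcal F}
\def\D{\mathcal D}
\def\Y{\mathcal I}
\def\one{\boldsymbol{1}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Unicity of the Integrated Density of States with Optimal Error for
Relativistic Schr\"odinger Operators with Arbitrary Magnetic Fields and
Form-Bounded Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
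\maketitle

\begin{abstract}
For a relativistic Schr\"odinger operator $H$ and a bounded open set $\Omega$ we
compare the Dirichlet eigenvalue counting function with the trace over $\Omega$ of
the spectral projections of $H$. Iftimie, M\u antoiu and Purice proved that they
define the same density of states when the magnetic field has bounded derivatives of
all orders and the negative part of the potential is of Kato class. We remove all
conditions on the magnetic field and ask only for a relative form bound less than
$1$. Moreover, the two functions differ by a surface term in $L^p_{\rm loc}$ of the
energy, for every finite $p$. For $p=1$ the estimate is uniform in the mass, which
may vanish, and has the optimal order both in the energy and in the size of $\Omega$.
The estimate is false for $p=\infty$, and unicity itself fails for relative bound $1$.
\end{abstract}

\section{Introduction}

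We begin with the operators. Let $d\ge2$ and $m\ge0$, and let
$H_0:=(D^2+m^2)^{1/2}-m$ be the free Hamiltonian in $L^2(\RR)$, with quadratic form
$h_0$ and L\'evy density $n$ (see (\ref{levy})). The magnetic field enters through a
function of two points.
\begin{description}
\item[Hypothesis (I):] $\omega:\RR\times\RR\to\C$ is measurable, $|\omega|\le1$ and
$\omega(y,x)=\overline{\omega(x,y)}$.
\end{description}
The kinetic energy of $u\in L^2(\RR)$ is
\begin{equation}\label{kin}
h^\omega(u):=\frac12\iint\Big[|u(x)|^2+|u(y)|^2-2\re\big(\omega(x,y)u(y)
\overline{u(x)}\big)\Big]n(x-y)\,dx\,dy\in[0,\infty].
\end{equation}
The main example, which makes sense for every vector potential $A\in L^1_{\rm loc}$, is
\begin{equation}\label{circ}
\omega(x,y)=e^{i\la x-y,\Gamma^A(x,y)\ra},\qquad
\Gamma^A(x,y):=\int_0^1A((1-s)x+sy)\,ds .
\end{equation}
For the regular fields of \cite{IMP} and $m=1$, it gives the operator $H_A$ of that
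paper. The two other relativistic Hamiltonians in use (see \cite{Ic}) are also of the
form (\ref{kin}). The Weyl quantization corresponds to replacing $\Gamma^A(x,y)$ by
$A(\frac{x+y}2)$, and the square root $[(D-A)^2+m^2]^{1/2}-m$, with
$A\in L^2_{\rm loc}$, is treated in Section 2.

For a measurable $W\ge0$ put $q_W(u):=\int W|u|^2$. The scalar potential
$V=V_+-V_-$ is subject only to the usual condition for the existence of a form sum.
\begin{description}
\item[Hypothesis (II):] $V_\pm\ge0$ are measurable, and there are $\alpha\in[0,1)$ and
$\beta\ge0$ such that
$$q_{V_-}(u)\le\alpha\big[h^\omega(u)+q_{V_+}(u)\big]+\beta\|u\|^2,
\qquad u\in L^2(\RR).$$
\end{description}
Since $h^\omega(u)\ge h_0(|u|)$, this holds for all $\omega$ and $V_+$ if $V_-$ is
$h_0$-bounded with relative bound less than $1$.

The form $h:=h^\omega+q_{V_+}-q_{V_-}$, on the domain $D(h)$ where
$h^\omega+q_{V_+}$ is finite, is closed and bounded below by $-\beta$. Let $H$ be the
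associated operator. For a non-empty bounded open set $\Omega$, the Dirichlet operator
$H_\Omega$ is associated, as in \cite{IMP}, with the restriction of $h$ to
$D(h)\cap L^2(\Omega)$. We do not need the forms to be densely defined: each operator
is self-adjoint in the closure of its form domain, and its functions are extended by
$0$ on the orthogonal complement.

Let $E_\lambda$ denote the spectral projection for $(-\infty,\lambda]$. The two
definitions of the integrated density of states (IDS) are the limits, per unit
volume, of
$$N_\Omega(\lambda):=\tr E_\lambda(H_\Omega)\qquad\text{and}\qquad
M_\Omega(\lambda):=\tr[\one_\Omega E_\lambda(H)\one_\Omega].$$
Our main result compares them before any limit is taken. We set
$\widetilde\Omega_s:=\{x\in\RR\mid\dist(x,\partial\Omega)<s\}$.

\begin{theorem}\label{main}
Assume (I) and (II). Let $\Lambda>0$, $\Lambda\ge\max\{m,\beta\}$, and let $\Omega$ be
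any bounded open set. Then $M_\Omega$ and $N_\Omega$ are finite, and:

(a) There is a constant $C$, depending only on $d$ and $\alpha$, such that
\begin{equation}\label{L1}
\frac1\Lambda\int_{-\infty}^\Lambda|M_\Omega(\lambda)-N_\Omega(\lambda)|\,d\lambda
\le C\,\Lambda^d\,|\widetilde\Omega_{1/\Lambda}|.
\end{equation}

(b) If $m>0$ and $1<p<\infty$, there is a constant $C$, depending only on
$d,\alpha,p$ and $m/\Lambda$, such that
\begin{equation}\label{Lp}
\Big(\frac1\Lambda\int_{-\infty}^\Lambda|M_\Omega(\lambda)-N_\Omega(\lambda)|^p\,
d\lambda\Big)^{1/p}\le C\,\Lambda^d\,|\widetilde\Omega_{1/\Lambda}|.
\end{equation}
\end{theorem}

For a ball of radius $L\ge1/\Lambda$ the right-hand side is of order
$(\Lambda L)^{d-1}$. To pass to infinite volume one uses a family $\F$ of bounded open
sets. A limit $\Omega\to\RR$ is taken over those $\Omega\in\F$ which contain
$B(0;j)$, with $j\to\infty$.
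\begin{description}
\item[Hypothesis (III):] Every ball is contained in a member of $\F$, and
$|\widetilde\Omega_1|/|\Omega|\to0$ as $\Omega\to\RR$.
\end{description}
These are conditions (iii) and (iv) of \cite{IMP}. Let $\mu^D_\Omega$ and $\mu_\Omega$
be the measures with distribution functions $N_\Omega/|\Omega|$ and
$M_\Omega/|\Omega|$. Their vague limits as $\Omega\to\RR$, when they exist, are the
densities of states $\mu^D$ and $\mu$.

\begin{corollary}\label{uni}
Under (I), (II) and (III), each of the limits $\mu^D$, $\mu$ exists as soon as the
other does, and then they are equal. In this case both $N_\Omega(\lambda)/|\Omega|$
and $M_\Omega(\lambda)/|\Omega|$ tend to $\mu((-\infty,\lambda])$ whenever
$\mu(\{\lambda\})=0$.
\end{corollary}

Theorem 1.1 of Iftimie, M\u antoiu and Purice \cite{IMP} is this equivalence for
$m=1$, a magnetic field bounded together with all its derivatives,
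$V_\pm\in L^2_{\rm loc}$ and $V_-$ in the Kato class of $H_0$. That class contains no
Coulomb singularity, whereas (II) admits all the subcritical ones. The quantitative
step of \cite{IMP}, Proposition 7.2, concerns powers of the resolvent and has the error
$|\Omega|^{1/2}|\widetilde\Omega_1|^{1/2}$. Theorem \ref{main} has the error
$|\widetilde\Omega_1|$ for the counting functions themselves. For non-relativistic
operators unicity is proved in \cite{DIM,I,HLMW}, and the influence of the boundary
conditions is studied in \cite{Na,HS2}; our proof covers these operators too
(Remark \ref{nonrel}). For the free relativistic operator on sufficiently regular
domains, surface terms for heat traces and Riesz means are computed in \cite{PS,Go}.

Our second result is that the order of (\ref{L1}), the condition $p<\infty$ and the
condition $\alpha<1$ are all optimal.

\begin{theorem}\label{sharp}
(a) There are $c,\Lambda_0>0$, depending only on $d$, such that for $H=H_0$,
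$\Omega=B(0;L)$ and $\Lambda\ge\Lambda_0\max\{m,1/L\}$, the left-hand side of
(\ref{L1}) is at least $c(\Lambda L)^{d-1}$.

(b) Let $d=2$, $m=1$, $V=0$, and let $\omega$ be given by (\ref{circ}) with
$A(x)=\frac12(-x_2,x_1)$. For $\Lambda$ large enough and every bounded open $\Omega$,
$$\|M_\Omega-N_\Omega\|_{L^\infty(-\infty,\Lambda)}\ge|\Omega|/2\pi .$$

(c) Let $d\ge2$ and $m=1$. There are a continuous potential $V=-V_-$ with
$q_{V_-}(u)\le h_0(u)+\|u\|^2$, and a family $\F$ of cubes satisfying (III), with the
following property. If $H$ is the Friedrichs extension of $H_0+V$ on
$C_0^\infty(\RR)$, then $\mu^D$ exists and equals the density of states of $H_0$, while
$M_\Omega(\lambda)/|\Omega|\to\infty$ for every $\lambda>-1$. In particular $\mu$ does
not exist.
\end{theorem}

We do not know for which $p>1$ the constant in (\ref{Lp}) can be taken independent of
$m/\Lambda$.

The paper is organized as follows. Section 2 contains the basic properties of
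$h^\omega$. In Section 3 we bound the difference of two abstract counting functions by
the singular values of one operator. In Section 4 we estimate the resolvents of $H$
and $H_\Omega$ in local trace norms. Theorem \ref{main} and Corollary \ref{uni} are
proved in Section 5, and Theorem \ref{sharp} in Section 6.

\section{The kinetic energy}

We write $\la x\ra:=(1+|x|^2)^{1/2}$. For $a\in\Z^d$, $\one_a$ is the characteristic
function of $Q_a:=a+[0,1)^d$. The singular values of an operator $G$ are $s_j(G)$,
$j\ge1$; $\|G\|_q:=(\sum s_j(G)^q)^{1/q}$ is its (quasi-)norm in the Schatten class
$\Y_q$, and $\|G\|_\infty=\|G\|$. We use H\"older's inequality for all positive
exponents, and the subadditivity of $\|\cdot\|_q^q$ for $0<q\le1$ \cite{Mc}. Applying
the latter to $G^*G=\sum_aG^*\one_aG$, and then to the adjoints, gives
\begin{equation}\label{blocks}
\|G\|_t^t\le\sum_{a,b}\|\one_aG\one_b\|_t^t,\qquad 0<t\le2 .
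\end{equation}

With $d\tau(t):=(4\pi)^{-1/2}e^{-m^2t}t^{-3/2}dt$ one has
$(s+m^2)^{1/2}-m=\int_0^\infty(1-e^{-ts})\,d\tau(t)$. Hence $h_0$ is given by
(\ref{kin}) with $\omega=1$ and
\begin{equation}\label{levy}
n(z):=\int_0^\infty(4\pi t)^{-d/2}e^{-|z|^2/4t}\,d\tau(t)
\le C(d)\,|z|^{-d-1}e^{-m|z|/2}.
\end{equation}
The bound comes from $|z|^2/8t+m^2t\ge m|z|/2$. For $\epsilon>0$ consider the bounded
operator
$$(H^\omega_\epsilon u)(x):=\int_{|x-y|>\epsilon}[u(x)-\omega(x,y)u(y)]\,n(x-y)\,dy .$$
The integrand of (\ref{kin}) is non-negative, so $(H^\omega_\epsilon u,u)$ increases to
$h^\omega(u)$ as $\epsilon\searrow0$. By the monotone convergence theorem for forms
\cite[Theorem 4.1]{S1}, $h^\omega$ is closed on the set where it is finite, and its
operator $H^\omega$ is the strong resolvent limit of $H^\omega_\epsilon$. By
polarization, $h^\omega(u,v)=\lim(H^\omega_\epsilon u,v)$ on $D(h^\omega)$.

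\begin{remark}
Let $m=1$ and let $A$ be as in \cite{IMP}; in particular all its derivatives are
polynomially bounded. There $H_A$ is the self-adjoint closure of the operator defined
on $\mathcal S(\RR)$ by $(H_Au)(x)=[H_0(\omega(x,\cdot)u)](x)$, with $\omega$ from
(\ref{circ}). By Taylor's formula and the symmetry of $n$, for $\epsilon\le1$,
$$|(H_Au-H^\omega_\epsilon u)(x)|\le C\epsilon\sup_{|y-x|\le1}
|\nabla_y^2(\omega(x,y)u(y))|,$$
and the supremum decreases rapidly in $x$. So $H^\omega_\epsilon u\to H_Au$ in $L^2$.
It follows that $u\in D(h^\omega)$ and $h^\omega(u,v)=(H_Au,v)$ for all
$v\in D(h^\omega)$. Thus $H^\omega$ extends an essentially self-adjoint operator, and
$H^\omega=H_A$.
\end{remark}

\begin{remark}
Let $A\in L^2_{\rm loc}$. By the diamagnetic inequality, $e^{-t(D-A)^2}$ has a kernel
with $|k_t(x,y)|\le(4\pi t)^{-d/2}e^{-|x-y|^2/4t}$. The function $\omega$ defined by
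$\omega(x,y)n(x-y)=\int k_t(x,y)\,d\tau(t)$ satisfies (I). Tonelli's theorem gives
$h^\omega(u)=\int((1-e^{-t(D-A)^2})u,u)\,d\tau(t)$, that is,
$H^\omega=[(D-A)^2+m^2]^{1/2}-m$.
\end{remark}

\begin{lemma}\label{local}
Assume (I) and $m\le1$, and let $r:=4d$. Then
$\|\one_a(H^\omega+1)^{-1/2}\|_r\le C(d)$ for all $a\in\Z^d$.
\end{lemma}

\begin{proof}
Let $c_\epsilon:=\int_{|z|>\epsilon}n(z)dz$. Then $H^\omega_\epsilon$ is $c_\epsilon$
minus an integral operator of norm at most $c_\epsilon$. The corresponding Neumann
series for $(H^\omega_\epsilon+1)^{-1}$ is dominated termwise by the one for
$\omega=1$. In the limit,
$$|(H^\omega+1)^{-1}f|\le(H_0+1)^{-1}|f| .$$
Such a domination implies the inequality between the $\Y_q$-norms when $q$ is an even
integer \cite[Theorem 2.13]{S2}. Hence
$$\|\one_a(H^\omega+1)^{-1/2}\|_r^2=\|\one_a(H^\omega+1)^{-1}\one_a\|_{2d}
\le\|\one_a(H_0+1)^{-1/2}\|_r^2 .$$
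The symbol of $H_0+1$ is at least $\max\{1,|\xi|\}$, and
$\|f(x)g(D)\|_r\le\|f\|_{L^r}\|g\|_{L^r}$ for $r\ge2$ \cite[Theorem 4.1]{S2}.
\end{proof}

\section{Comparison of two counting functions}

\begin{proposition}\label{abstract}
Let $T,T_0\ge0$ be bounded operators on a separable Hilbert space, and let $P$ be an
orthogonal projection with $T_0=PT_0P$. Suppose that $T_0$ and $X:=TP-T_0$ belong to
$\Y_1$, and set
$$\eta(t):=\tr[P\one_{[t,\infty)}(T)P]-\tr\one_{[t,\infty)}(T_0),\qquad t>0 .$$
For $1\le p<\infty$ there is $C_p$, depending only on $p$, such that
\begin{equation}\label{abs}
\int_0^\infty|\eta(t)|^p\,dt\le C_p\sum_{j\ge1}j^{p-1}s_j(X)\le C_p\|X\|_{1/p}.
\end{equation}
\end{proposition}

For $P=1$, $\eta$ is Krein's spectral shift function and (\ref{abs}) is known
\cite{CHN,HS1}. For $T_0=PTP$, the traces $\tr[Pf(T)P-f(T_0)]=\int f'\eta$ are
estimated in \cite{LS} when $f''$ is bounded, and in \cite{So} when $f$ has isolated
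singularities. Here $f$ is at best Lipschitz, and then $f(T)P-f(T_0)$ need not be of
trace class (see \cite{NP}). We use instead a superharmonic majorant. This is an
instance of the Bellman function method from the theory of $A_2$ weights, cf.\
\cite{PW}; the use of $\log\det$ for matrix weights goes back to \cite{TV}.

\begin{lemma}\label{bell}
Let $\mathcal H_0\subset\mathcal H$ be finite-dimensional Hilbert spaces, with
inclusion map $J$. Let $T$ and $T_0$ be self-adjoint on $\mathcal H$ and on
$\mathcal H_0$ respectively. For $t\in\R$ and $z=x+iy$, $y>0$, put
$$\eta(t):=\tr[J^*\one_{[t,\infty)}(T)J]-\tr\one_{[t,\infty)}(T_0),$$
$$X:=TJ-JT_0,\qquad W(z):=y\,(T-z)^{-1}X(T_0-z)^{-1}.$$
Then $\|W(z)\|\le1$, $\|\eta\|_{L^1}\le24\|X\|_1$, and
\begin{equation}\label{osc}
\inf_{\kappa\in\R}\int_\R\frac{y\,|\eta(t)-\kappa|}{(x-t)^2+y^2}\,dt
\le25\,\|W(z)\|_1 .
\end{equation}
\end{lemma}

\begin{proof}
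We have $2iW=J(T_0-\bar z)(T_0-z)^{-1}-(T-\bar z)(T-z)^{-1}J$. This is a difference of
two isometries, so $\|W\|\le1$.

1. Take orthonormal eigenbases $Te_j=a_je_j$ and $T_0f_k=b_kf_k$, and put
$w_{jk}:=|(f_k,e_j)|^2$. Then $\sum_jw_{jk}=1$, so
$$\eta(t)=\sum_{j,k}w_{jk}(\one_{\{t\le a_j\}}-\one_{\{t\le b_k\}}),\qquad
|(Xf_k,e_j)|^2=(a_j-b_k)^2w_{jk}.$$
Thus $\eta$ is bounded with compact support, and we may assume $X\ne0$. With
$\arg\in(0,\pi)$, define
$$\zeta_{a,b}(z):=\arg(z-a)-\arg(z-b)-\frac{y(a-b)}{(a-z)(b-\bar z)},\qquad
Z:=\sum_{j,k}w_{jk}\,\zeta_{a_j,b_k}.$$
Then $Z(t+i0)=\pi\eta(t)$ outside a finite set, and $Z(iy)=O(y^{-2})$ as $y\to\infty$.
Direct computation gives
\begin{align*}
\im\zeta_{a,b}&=\frac{(a-b)^2y^2}{|a-z|^2|b-z|^2},&
\partial_z\zeta_{a,b}&=\frac{(a-b)^2y}{(a-z)^2|b-z|^2},\\
\partial_{\bar z}\zeta_{a,b}&=-\frac{(a-b)^2y}{|a-z|^2(b-\bar z)^2},&
\Delta\zeta_{a,b}&=\frac{2i(a-b)^2}{(a-z)^2(b-\bar z)^2}.
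\end{align*}
In particular $\im Z=\|W\|_2^2>0$.

Consider any factorization $X=\gamma\gamma_0^*$, with $\gamma:\C^\nu\to\mathcal H$ and
$\gamma_0:\C^\nu\to\mathcal H_0$. Put
$$F(z):=\gamma^*(T-z)^{-1}\gamma,\qquad F_0(z):=\gamma_0^*(T_0-z)^{-1}\gamma_0 .$$
The matrix functions $U:=\im F$ and $U_0:=\im F_0$ are harmonic and non-negative. For
any functions $\varphi,\psi$,
$$\sum_{j,k}|(Xf_k,e_j)|^2\varphi(a_j)\psi(b_k)
=\tr[\gamma^*\varphi(T)\gamma\;\gamma_0^*\psi(T_0)\gamma_0].$$
Therefore
\begin{equation}\label{der}
\partial_zZ=\tr F'U_0,\qquad\partial_{\bar z}Z=-\tr U(F_0')^*,\qquad
\Delta Z=2i\tr F'(F_0')^* .
\end{equation}

2. We claim that, for each such factorization,
\begin{equation}\label{det}
\det(1+|W|)^2\le\det(1+U)\det(1+U_0).
\end{equation}
Indeed $W=GG_0^*$, where $G:=y^{1/2}(T-z)^{-1}\gamma$ and
$G_0:=y^{1/2}(T_0-\bar z)^{-1}\gamma_0$ satisfy $G^*G=U$ and $G_0^*G_0=U_0$. Write
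$|W|=O^*W$ with a partial isometry $O$. Then $\det(1+|W|)=\det(1+G_0^*O^*G)$. Now apply
the Cauchy--Schwarz inequality $|\det B_0^*B|^2\le\det B_0^*B_0\,\det B^*B$ to the
block columns $B_0=\binom{1}{G_0}$ and $B=\binom{1}{O^*G}$, and use $OO^*\le1$.

3. For every $\kappa\in\R$, the continuous function
$$\Psi_\kappa:=|Z-\kappa|+24\log\det(1+|W|)$$
is superharmonic in the upper half-plane. To see this, fix $z_0=x_0+iy_0$ and take a
singular value decomposition $W(z_0)=O_1\Theta O_2^*$. Here $O_1,O_2$ are isometries
defined on $\C^\nu$, and $\Theta$ is diagonal with $0<\Theta\le1$. Choose
$$\gamma:=y_0^{-1/2}(T-z_0)O_1\Theta^{1/2},\qquad
\gamma_0:=y_0^{-1/2}(T_0-\bar z_0)O_2\Theta^{1/2}.$$
Then $X=\gamma\gamma_0^*$ and $U(z_0)=U_0(z_0)=\Theta$. By (\ref{det}), the smooth
function
$$\widetilde\Psi:=|Z-\kappa|+12\log\det(1+U)+12\log\det(1+U_0)$$
majorizes $\Psi_\kappa$, with equality at $z_0$.

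We now compute at $z_0$, and set $\mathcal E:=\|F'\|_2^2+\|F_0'\|_2^2$. We have
$|Z-\kappa|\ge\im Z=\|\Theta\|_2^2$. By (\ref{der}), $|\Delta Z|\le\mathcal E$ and
$|\nabla Z|^2=2(|\partial_zZ|^2+|\partial_{\bar z}Z|^2)\le2\|\Theta\|_2^2\,\mathcal E$.
Hence
$$\Delta|Z-\kappa|\le|\Delta Z|+\frac{|\nabla Z|^2}{|Z-\kappa|}\le3\mathcal E .$$
On the other hand $\partial_xU=\im F'$, $\partial_yU=\re F'$ and $1+\Theta\le2$, so
$$\Delta\log\det(1+U)=-\tr\big[((1+\Theta)^{-1}\partial_xU)^2\big]
-\tr\big[((1+\Theta)^{-1}\partial_yU)^2\big]\le-\tfrac14\|F'\|_2^2 .$$
The same holds for $U_0$, and thus $\Delta\widetilde\Psi(z_0)\le0$. Consequently, if
$v$ is harmonic and $\epsilon>0$, the function $\Psi_\kappa-v-\epsilon|z|^2$ cannot
have a local minimum at $z_0$. Since $z_0$ was arbitrary, $\Psi_\kappa$ is
superharmonic.

4. Being positive and superharmonic, $\Psi_\kappa$ majorizes in $\{y>\epsilon\}$ the
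Poisson integral of its values on $\{y=\epsilon\}$. Letting $\epsilon\to0$, Fatou's
lemma gives
$$\int_\R\frac{y\,|\eta(t)-\kappa/\pi|}{(x-t)^2+y^2}\,dt\le\Psi_\kappa(z)
\le|Z(z)-\kappa|+24\|W(z)\|_1 .$$
For $\kappa=\re Z(z)$ we have $|Z(z)-\kappa|=\|W(z)\|_2^2\le\|W(z)\|_1$, which proves
(\ref{osc}). For the $L^1$ bound take $\kappa=0$ and $z=iy$, multiply by $y$, use
$y\|W\|_1\le\|X\|_1$, and let $y\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{abstract}]
The second inequality in (\ref{abs}) follows from $js_j^{1/p}\le\sum_is_i^{1/p}$.

1. We prove the first one in the setting of Lemma \ref{bell}, where only $p>1$ remains.
By (\ref{osc}),
$$\eta^\sharp(x):=\sup_{y>0}\,\inf_\kappa\frac1{2y}\int_{x-y}^{x+y}|\eta-\kappa|
\le25\sup_{y>0}\|W(x+iy)\|_1 .$$
Let $u>0$, and let $X_u$ be the part of the singular value expansion of $X$ with
indices $j>u$. Since $X-X_u$ has rank at most $u$ and $\|W\|\le1$,
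\begin{align*}
\|W(z)\|_1&\le u+y\|(T-z)^{-1}X_u(T_0-z)^{-1}\|_1\\
&\le u+\frac y2\,\big\|(T-z)^{-1}|X_u^*|^{1/2}\big\|_2^2
+\frac y2\,\big\||X_u|^{1/2}(T_0-z)^{-1}\big\|_2^2\\
&=u+\int\frac{y\,d\nu_u(t)}{(x-t)^2+y^2},
\end{align*}
where $\nu_u$ is a positive measure of mass $\sum_{j>u}s_j(X)$. The weak type $(1,1)$
maximal inequality gives
$$|\{\eta^\sharp>50u\}|\le Cu^{-1}\sum_{j>u}s_j(X).$$
Multiplying by $u^{p-1}$ and integrating, we get
$\|\eta^\sharp\|_{L^p}^p\le C_p\sum j^{p-1}s_j(X)$. We conclude by the
Fefferman--Stein inequality $\|\eta\|_{L^p}\le C_p\|\eta^\sharp\|_{L^p}$, valid for
$\eta\in L^p(\R)$ and $1<p<\infty$ \cite{FS}.

2. In general, choose finite-rank projections $\Pi_k$ which commute with $P$ and tend
strongly to $1$. Step 1 applies to the compressions of $T$ to the range of $\Pi_k$ and
of $T_0$ to the range of $P\Pi_k$. Then $X$ is replaced by $\Pi_kX\Pi_k$, whose
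singular values are at most those of $X$. So the corresponding functions $\eta_k$
satisfy (\ref{abs}). They vanish, like $\eta$, outside $I:=[0,\|T\|+\|T_0\|]$.
Moreover $\eta\in L^1(I)$, because $PTP$ and $T_0$ are of trace class. For $l\ge1$,
\begin{equation}\label{tele}
T^lP-T_0^l=\sum_{i+j=l-1}T^iXT_0^j .
\end{equation}
Hence $\int lt^{l-1}\eta\,dt=\sum_{i+j=l-1}\tr[PT^iXT_0^j]$, and similarly for
$\eta_k$. As $X\in\Y_1$, it follows that $\int g\eta_k\to\int g\eta$ for every
polynomial $g$. Thus
$|\int g\eta|\le\|g\|_{L^{p'}(I)}\sup_k\|\eta_k\|_{L^p}$ for polynomials, and then for
all $g\in C(I)$. This proves (\ref{abs}).
\end{proof}

\section{Trace estimations}

The dilation $x\mapsto\Lambda x$ transforms $H/\Lambda$ into an operator satisfying (I)
and (II), with parameters $m/\Lambda$, $\alpha$, $\beta/\Lambda$. It replaces $\Omega$
by $\Lambda\Omega$, whose boundary layer of width $1$ has measure
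$\Lambda^d|\widetilde\Omega_{1/\Lambda}|$. So, in proving Theorem \ref{main}, we may
and do assume
$$\Lambda=1,\qquad m\le1,\qquad\beta\le1 .$$
Fix $p\in[1,\infty)$, with $m>0$ if $p>1$, and set $N:=dp+1$. Let $K$ be the
self-adjoint operator with kernel $\omega(x,y)n(x-y)\one_{\{|x-y|>1\}}$. By
(\ref{levy}),
\begin{equation}\label{K}
|K(x,y)|\le C_K\la x-y\ra^{-N}.
\end{equation}
The constant $C_K$ depends only on $d$ if $p=1$, and on $d,p,m$ otherwise. Until the
end of the proof of Theorem \ref{main}, constants $C$ depend only on $d,\alpha,p$ and
$C_K$.

We remove the long jumps from $h$ by setting
$$\ell(u,v):=h(u,v)+(Ku,v)+c\,(u,v),\qquad u,v\in D(h),$$
where $c$ is a large constant, to be fixed below.

\begin{lemma}\label{short}
The space $D(h)$ is stable under multiplication by bounded Lipschitz functions. If
$c\ge c_0(d)$, then for $u\in D(h)$ and every bounded real $1$-Lipschitz function
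$\rho$,
\begin{equation}\label{coer}
\ell(u)\ge\tfrac c2\|u\|^2,\qquad\re\ell(e^{-\rho}u,e^\rho u)\ge\tfrac12\ell(u).
\end{equation}
Let $\D$ be the Hilbert space $(D(h),\ell)$ and $\iota:\D\to L^2(\RR)$ the inclusion.
Then $\|\one_a\iota\|_r\le C$, uniformly in $a$ and $c$.
\end{lemma}

\begin{proof}
The square bracket in (\ref{kin}) is a non-negative quadratic form in the pair
$(u(x),u(y))$. Writing
$$(\varphi(x)u(x),\varphi(y)u(y))=\varphi(x)\,(u(x),u(y))
+(0,[\varphi(y)-\varphi(x)]u(y)),$$
we get $h^\omega(\varphi u)\le2\|\varphi\|^2_{L^\infty}h^\omega(u)+C_\varphi\|u\|^2$
for $\varphi$ bounded and Lipschitz. This proves the first assertion.

Let $c_1=c_1(d)$ be an upper bound for $\int\min\{1,|z|^2\}n(z)dz$, and
$c_0:=2+4c_1$. Since $\|K\|\le c_1$, (II) gives
$$\ell(u)\ge(1-\alpha)h^\omega(u)+\tfrac c2\|u\|^2 .$$
In particular $(H^\omega+1)^{1/2}\iota$ has norm at most $(1-\alpha)^{-1/2}$, and the
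last assertion follows from Lemma \ref{local}. Finally, computing with
$H^\omega_\epsilon$ and letting $\epsilon\to0$, we find that
$\ell(u)-\re\ell(e^{-\rho}u,e^\rho u)$ equals
$$\iint_{|x-y|\le1}[\cosh(\rho(x)-\rho(y))-1]\,\omega(x,y)u(y)\overline{u(x)}\,
n(x-y)\,dx\,dy .$$
This is at most $c_1\|u\|^2\le\frac12\ell(u)$.
\end{proof}

Let $U$ be either $\RR$ or $\Omega$, and $\D_U:=\D\cap L^2(U)$. Define $S_Uf\in\D_U$ by
$\ell(S_Uf,v)=(f,v)$ for all $v\in\D_U$, and let $R_U:=(H_U+c)^{-1}$. We drop the index
when $U=\RR$. These operators are self-adjoint on $L^2(\RR)$, with norms at most $1$.
Since $\ell(R_Uf,v)=(f+KR_Uf,v)$ for $v\in\D_U$,
\begin{equation}\label{res}
R_U=S_U(1+KR_U)=(1+R_UK)S_U .
\end{equation}
We now use the argument of Combes and Thomas \cite{CT}. For $\rho$ as in
Lemma \ref{short} and $u:=e^\rho S_Ue^{-\rho}f$, (\ref{coer}) gives
$\frac12\ell(u)\le\re(f,u)\le\|f\|(2\ell(u)/c)^{1/2}$. So $e^\rho S_Ue^{-\rho}$ maps
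$L^2(\RR)$ into $\D$ with norm at most $Cc^{-1/2}$, and
\begin{equation}\label{CT}
\|e^\rho S_Ue^{-\rho}\|+\|\one_ae^\rho S_Ue^{-\rho}\|_r\le Cc^{-1/2}.
\end{equation}

To restore the long jumps we use a Schatten class version of the matrix algebra of
\cite{Ja}. For a bounded operator $G$ and $0<q\le\infty$ put
$$[G]_q:=\sup_{a,b\in\Z^d}\la a-b\ra^N\|\one_aG\one_b\|_q .$$
For $\nu>d$ one has
$\sum_e\la a-e\ra^{-\nu}\la e-b\ra^{-\nu}\le C_\nu\la a-b\ra^{-\nu}$. Hence
\begin{equation}\label{alg}
[G_1G_2]_q\le C[G_1]_{q_1}[G_2]_{q_2}\qquad\text{if}\quad q\ge\frac1p,\quad
\frac1q\le\frac1{q_1}+\frac1{q_2}.
\end{equation}
Moreover, by (\ref{blocks}), for any bounded function $g$,
\begin{equation}\label{row}
\|gG\|_t^t+\|Gg\|_t^t\le C\,[G]_{1/p}^t\sum_a\sup_{Q_a}|g|^t,\qquad\frac1p\le t\le2 .
\end{equation}
In both estimates we used $N/p>d$.

\begin{proposition}\label{powers}
Let $k:=\lceil rp\rceil$. One can fix $c$, depending only on $d,\alpha,p,C_K$, so that
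$[R_U]_r\le C$ and $[R_U^j]_{1/p}\le C$ for $k\le j\le2k+1$.
\end{proposition}

\begin{proof}
Taking $\rho(x)=\min\{|x-b|,|a-b|\}$ in (\ref{CT}), we get
$\|\one_aS_U\one_b\|_r\le Cc^{-1/2}e^{-|a-b|}$. Thus $[S_U]_r\le Cc^{-1/2}$. Also
$[K]_\infty\le C$ by (\ref{K}). By (\ref{res}) and (\ref{alg}), for $c$ large the
series $R_U=\sum_{j\ge0}(S_UK)^jS_U$ converges geometrically for $[\,\cdot\,]_r$.
Repeated use of (\ref{alg}) then bounds $[R_U^j]_q$ with $q=\max\{r/j,1/p\}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We keep the conventions of Section 4, and write
$$P:=\one_\Omega,\qquad P^\perp:=1-P,\qquad\delta(x):=\dist(x,\partial\Omega),\qquad
\Sigma:=|\widetilde\Omega_1| .$$
If $y\in\Omega$ and $x\notin\Omega$, the segment $[x,y]$ meets $\partial\Omega$, so
\begin{equation}\label{seg}
\delta(x)+\delta(y)\le|x-y| .
\end{equation}

\begin{lemma}\label{geo}
For $\nu>d$ and $z\in\RR$,
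$$\sum_a\sup_{Q_a}\la\delta\ra^{-\nu}\le C_\nu\Sigma,\qquad
|\{y\in\Omega\mid y+z\notin\Omega\}|\le(|z|+1)\,\Sigma .$$
\end{lemma}

\begin{proof}
Let $\mathcal Z$ be a maximal $2$-separated subset of $\partial\Omega$. The unit balls
centered at its points are disjoint and lie in $\widetilde\Omega_1$, so
$\sharp\mathcal Z\le C\Sigma$. Since $\dist(x,\mathcal Z)\le\delta(x)+2$, we have
$\la\delta(x)\ra^{-\nu}\le C_\nu\sum_{e\in\mathcal Z}\la x-e\ra^{-\nu}$. This gives the
first bound. For the second, let $l:=\lfloor|z|\rfloor+1$. If $y\in\Omega$ and
$y+z\notin\Omega$, then by (\ref{seg}) one of the points $y+jz/l$, $0\le j<l$, lies in
$\widetilde\Omega_1$.
\end{proof}

\begin{lemma}\label{bdry}
There is an operator $Y$ with $\|Y\|\le C$ such that
\begin{equation}\label{ident}
RP-R_\Omega=(1+RK)\,e^{-\delta}Ye^{-\delta}\,(1+KR_\Omega)+R\,P^\perp KP\,R_\Omega .
\end{equation}
\end{lemma}

\begin{proof}
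By (\ref{res}) and $R_\Omega=PR_\Omega$,
\begin{align*}
(1+RK)(SP-S_\Omega)(1+KR_\Omega)&=RP(1+KR_\Omega)-(1+RK)R_\Omega\\
&=RP-R_\Omega-RP^\perp KPR_\Omega .
\end{align*}
It remains to bound
$$Y:=e^\delta(SP-S_\Omega)e^\delta
=e^\delta P^\perp SPe^\delta+e^\delta P(S-S_\Omega)Pe^\delta .$$
For the first term, let $\rho=-\delta$ on $\Omega$ and $\rho=\min\{\delta,j\}$ on
$\Omega^c$. This function is bounded, and $1$-Lipschitz by (\ref{seg}). We apply
(\ref{CT}) to $P^\perp e^\rho Se^{-\rho}P$ and let $j\to\infty$.

For the second term, note that $S-S_\Omega=\iota\Pi\iota^*$, where $\Pi$ is the
orthogonal projection in $\D$ onto the complement of $\D_\Omega$. Let
$\rho:=\delta\one_\Omega$ and $u=\Pi u$. Then $(e^{2\rho}-1)u\in\D_\Omega$, so by
(\ref{coer})
$$\ell(u)=\re\ell(u,e^{2\rho}u)\ge\tfrac12\ell(e^\rho u)\ge\tfrac c4\|e^\rho u\|^2 .$$
Hence $\|e^\rho\iota\Pi\|\le C$. The second term is
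$P(e^\rho\iota\Pi)(e^\rho\iota\Pi)^*P$, so it is bounded too.
\end{proof}

\begin{proposition}\label{surface}
One has $\|R^{2k+1}P-R_\Omega^{2k+1}\|_{1/p}\le C\Sigma^p$.
\end{proposition}

\begin{proof}
As in (\ref{tele}), the operator is the sum of the terms $R^i(RP-R_\Omega)R_\Omega^j$
with $i+j=2k$. In each of them $i\ge k$ or $j\ge k$. We insert (\ref{ident}), and
suppose first that $j\ge k$.

By Proposition \ref{powers} and (\ref{alg}), $[(1+KR_\Omega)R_\Omega^j]_{1/p}\le C$. So
(\ref{row}) and Lemma \ref{geo} give
$$\|e^{-\delta}(1+KR_\Omega)R_\Omega^j\|_{1/p}\le C\Sigma^p .$$
The remaining factors in the first term of (\ref{ident}) are bounded.

For the second term, define $t\in(1/p,2]$ and $s$ by
$$\frac1t:=p-\frac12,\qquad s:=\frac dt+\frac14 .$$
Then $st>d$, so (\ref{row}) and Lemma \ref{geo} give
$\|\la\delta\ra^{-s}R_\Omega^{j+1}\|_t\le C\Sigma^{1/t}$. Moreover
$2s-2N+1=-d-\frac12$. By (\ref{K}), (\ref{seg}) and Lemma \ref{geo},
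$$\|P^\perp KP\la\delta\ra^s\|_2^2+\|\la\delta\ra^sP^\perp KP\|_2^2
\le C\Sigma\int_{\RR}\la z\ra^{2s-2N+1}dz\le C\Sigma .$$
H\"older's inequality yields
$\|R^{i+1}P^\perp KPR_\Omega^{j+1}\|_{1/p}\le C\Sigma^{1/2+1/t}=C\Sigma^p$.

If $i\ge k$, one uses instead $\|R^i(1+RK)e^{-\delta}\|_{1/p}\le C\Sigma^p$ and
$\|R^{i+1}\la\delta\ra^{-s}\|_t\le C\Sigma^{1/t}$, which also follow from (\ref{row})
and Lemma \ref{geo}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $T:=R^{2k+1}$ and $T_0:=R_\Omega^{2k+1}$. A cube $Q_a$ which meets $\Omega$ is
contained in $\Omega$ or meets $\partial\Omega$. By Lemma \ref{geo} there are at most
$|\Omega|+C\Sigma$ such cubes. So (\ref{row}), with $t=1$ and $g=\one_\Omega$, shows
that $PTP$ and $T_0$ belong to $\Y_1$. Therefore $M_\Omega$ and $N_\Omega$ are finite,
and
\begin{equation}\label{mass}
M_\Omega(1)+N_\Omega(1)\le C(|\Omega|+\Sigma).
\end{equation}
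In the notation of Proposition \ref{abstract},
$$M_\Omega(\lambda)-N_\Omega(\lambda)=\eta\big((\lambda+c)^{-2k-1}\big),
\qquad-1\le\lambda\le1,$$
and $M_\Omega=N_\Omega=0$ for $\lambda<-1$. The derivative of
$\lambda\mapsto(\lambda+c)^{-2k-1}$ is bounded away from $0$ on $[-1,1]$.
Propositions \ref{abstract} and \ref{surface} now give
$\int_{-\infty}^1|M_\Omega-N_\Omega|^p\,d\lambda\le C\Sigma^p$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{uni}]
We return to general $m$ and $\beta$, and take $\Lambda\ge\max\{1,m,\beta\}$. If $f$ is
of class $C^1$, with compact support in $(-\infty,\Lambda)$, integration by parts and
(\ref{L1}) give
$$\Big|\int f\,d\mu_\Omega-\int f\,d\mu_\Omega^D\Big|
\le C\Lambda^{d+1}\|f'\|_{L^\infty}\frac{|\widetilde\Omega_1|}{|\Omega|}
\longrightarrow0 .$$
By (\ref{mass}) and scaling, both measures give to $(-\infty,\Lambda]$ a mass at most
$C\Lambda^d(1+|\widetilde\Omega_1|/|\Omega|)$. By uniform approximation, the difference
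then tends to $0$ for every continuous $f$ with compact support. The last assertion
follows because all the measures are carried by $[-\beta,\infty)$.
\end{proof}

\begin{remark}\label{nonrel}
After scaling, we used only (\ref{K}) and Lemma \ref{short}. They also hold, with
$K=0$, if $h^\omega(u)$ is replaced by $\|(D-A)u\|^2$ with $A\in L^2_{\rm loc}$. Indeed,
then $\re\ell(e^{-\rho}u,e^\rho u)=\ell(u)-\|u\nabla\rho\|^2$, and Lemma \ref{local}
follows from the usual diamagnetic inequality. So for $(D-A)^2+V$, under (II), the
left-hand side of (\ref{Lp}) is at most
$C(d,\alpha,p)\,\Lambda^{d/2}|\widetilde\Omega_{\Lambda^{-1/2}}|$, for all
$1\le p<\infty$ and all positive $\Lambda\ge\beta$.
\end{remark}

\section{Proof of Theorem \ref{sharp}}

\begin{proof}[Proof of (a)]
By scaling we may take $\Lambda=\Lambda_0$, $m\le1$ and $L\ge1$. Let $(\psi_j)$ be an
orthonormal basis of eigenfunctions of $H_\Omega$, with eigenvalues $\lambda_j$.
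Jensen's inequality gives $(e^{-H_0}\psi_j,\psi_j)\ge e^{-\lambda_j}$, so
$\tr e^{-2H_\Omega}\le\|Pe^{-H_0}P\|_2^2$. Hence
$$\int_0^\infty2e^{-2\lambda}(M_\Omega-N_\Omega)\,d\lambda
=\|e^{-H_0}P\|_2^2-\tr e^{-2H_\Omega}\ge\|P^\perp e^{-H_0}P\|_2^2\ge c(d)L^{d-1}.$$
The last step holds because the kernel of $e^{-H_0}$ is positive and continuous in
$(x-y,m)$, hence bounded below for $|x-y|\le1$ and $m\in[0,1]$. By (\ref{L1}),
$\int_0^\lambda|M_\Omega-N_\Omega|\le C\lambda^dL^{d-1}$ for $\lambda\ge1$. So, if
$\Lambda_0=\Lambda_0(d)$ is large, the interval $(\Lambda_0,\infty)$ contributes at
most $\frac12c(d)L^{d-1}$ to the integral above. Therefore
$\int_0^{\Lambda_0}|M_\Omega-N_\Omega|\ge\frac14c(d)L^{d-1}$.
\end{proof}

\begin{proof}[Proof of (b)]
The projection $\Pi_j$ onto the $j$-th Landau level of $(D-A)^2$ has the kernel
$\omega(x,y)g_j(x-y)$, where $g_j(z)=(2\pi)^{-1}L_j(|z|^2/2)e^{-|z|^2/4}$ and $L_j$ is
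the Laguerre polynomial. The $g_j$ form an orthogonal basis of the radial functions in
$L^2(\R^2)$. Expanding $n\one_{\{|z|>\epsilon\}}$ in this basis, we see that
$H^\omega_\epsilon$ is a scalar on each Landau level. By monotone convergence,
$H=\sum_je_j\Pi_j$ for some numbers $e_j\ge0$, and so
$$M_\Omega(\lambda)=\frac{|\Omega|}{2\pi}\,\sharp\{j\mid e_j\le\lambda\}.$$
Since $M_\Omega$ is finite, $e:=\min_je_j$ is attained, and its eigenspace is a finite
sum of Landau levels. This space consists of real-analytic functions, so it meets
$L^2(\Omega)$ only in $0$. As $H_\Omega$ has discrete spectrum, it follows that
$\inf\sigma(H_\Omega)>e$. On the interval $[e,\inf\sigma(H_\Omega))$ we have
$N_\Omega=0$ and $M_\Omega\ge|\Omega|/2\pi$. Thus any $\Lambda>e$ will do.
\end{proof}

\begin{proof}[Proof of (c)]
We place many narrow critical wells just outside each cube. The Dirichlet operator does
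not see them, but their ground states have a fixed part of their mass inside the cube.

1. Let $g$ be the convolution kernel of $(H_0+1)^{-1}=\la D\ra^{-1}$. This Bessel
kernel is positive and decays exponentially. It is comparable to $|x|^{1-d}$ for
$|x|\le2$. Fix $\theta\in C_0^\infty(\{|x|<1,\ x_1>0\})$ with $\theta\ge0$ and
$\int\theta=1$.

At stage $k\ge1$ we choose, in this order:
\begin{itemize}
\item an integer $L_k\ge2L_{k-1}$ (with $L_0=2$), which defines
$\Omega_k:=(-L_k,L_k)^d$;
\item a set $\mathcal Z_k\subset\{L_k\}\times[-1,1]^{d-1}$ with $k|\Omega_k|$ elements;
\item a number $\epsilon_k\in(0,\frac14)$, less than a quarter of the mutual distances
in $\mathcal Z_k$.
\end{itemize}
Step 3 will require $L_k$ to be large, and Step 4 will require $\epsilon_k$ to be
small, in both cases depending only on the earlier choices. The family
$\F:=\{\Omega_k\}$ satisfies (III). For $a\in\mathcal Z_k$ let
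$$\sigma_a(x):=\epsilon_k^{-d}\theta((x-a)/\epsilon_k),\qquad
\phi_a:=g*\sigma_a\in\mathcal S(\RR).$$
Summing over all the points of all the sets $\mathcal Z_k$, define
$$\sigma:=\sum_a\sigma_a,\qquad\phi:=\sum_a\phi_a,\qquad V_-:=\sigma/\phi .$$
On $\{x_1\le L_k+1\}$, the stages $j>k$ contribute to $\phi$ at most
\begin{equation}\label{later}
\sum_{j>k}j\,(2L_j)^d\sup_{|z|\ge L_j/4}g(z)\le C(d).
\end{equation}
So $\phi$ is continuous and positive, and $V_-$ is continuous.

2. The function $f:=(\sigma\phi)^{1/2}$ satisfies $V_-^{1/2}[g*(V_-^{1/2}f)]=f$. By
Schur's test on $\{\sigma>0\}$, $\|V_-^{1/2}\la D\ra^{-1}V_-^{1/2}\|\le1$. This is the
inequality $q_{V_-}(u)\le h_0(u)+\|u\|^2$. Consequently $H\ge-1$, and the form $h$ of
$H$ equals $h_0-q_{V_-}$ on $\mathcal H^{1/2}(\RR)\subset D(h)$.

Conversely, the elements of $D(h)$ with compact support lie in $\mathcal H^{1/2}(\RR)$.
Indeed, let $\chi,\chi'$ be smooth and real, with $\chi^2+\chi'^2=1$ and $\chi$
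compactly supported. For $u\in C_0^\infty(\RR)$, (\ref{kin}) gives the localization
estimate $h(\chi u)+h(\chi'u)\le h(u)+C_\chi\|u\|^2$. Since $h\ge-1$ and $V$ is locally
bounded, $h_0(\chi u)\le h(u)+C'_\chi\|u\|^2$. This extends to $D(h)$ by closure. So
$H_\Omega$ is given by $h_0-q_{V_-}$ on $\mathcal H^{1/2}(\RR)\cap L^2(\Omega)$.

3. The wells of the stages $j\ge k$ vanish on $\Omega_k$. Hence on $\Omega_k$
$$0\le V_-\le W_k:=\sum_{j<k}\sum_{a\in\mathcal Z_j}\sigma_a/\phi_a .$$
The function $W_k$ is bounded, has compact support, and is known before $L_k$ is
chosen. Since $W_k^{1/2}\la D\ra^{-1/2}$ is compact, we have
$q_{W_k}(u)\le(k+1)^{-1}[h_0(u)+\|u\|^2]$ on a subspace of $\mathcal H^{1/2}(\RR)$ of
finite codimension $\nu_k$. Let $N^0_\Omega$ be the counting function for $V=0$. The
min-max principle gives
$$N^0_{\Omega_k}(\lambda)\le N_{\Omega_k}(\lambda)
\le N^0_{\Omega_k}\Big(\lambda+\frac{\lambda+1}k\Big)+\nu_k .$$
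We choose $L_k$ so that $|\Omega_k|\ge k\nu_k$. By Corollary \ref{uni},
$N^0_{\Omega_k}(\lambda)/|\Omega_k|$ tends to the continuous function
$(2\pi)^{-d}|\{\xi\mid\la\xi\ra-1\le\lambda\}|$. Therefore
$N_{\Omega_k}(\lambda)/|\Omega_k|$ has the same limit, and $\mu^D$ is the free density
of states.

4. Let $a\in\mathcal Z_k$. By (\ref{later}) and the separation of the wells,
$\phi-\phi_a\le A_k$ on the support of $\sigma_a$, where $A_k$ depends only on
$\mathcal Z_1,\dots,\mathcal Z_k$. Hence
$$h(\phi_a)+\|\phi_a\|^2=\int\sigma_a\phi_a-\int\frac{\sigma\phi_a^2}{\phi}
\le\int\sigma_a\,\frac{\phi_a}{\phi}\,(\phi-\phi_a)\le A_k .$$
On $B(a;1)$ the function $\phi_a$ is comparable to $(\epsilon_k+|x-a|)^{1-d}$, with
constants depending only on $d$ and $\theta$. Since $d\ge2$, $\|\phi_a\|\to\infty$ as
$\epsilon_k\to0$. Outside any fixed ball centered at $a$, $\phi_a$ stays bounded in
$L^2$. Finally, one half of $B(a;1)$ lies in $\Omega_k$. So for $\epsilon_k$ small
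enough the functions $\psi_a:=\phi_a/\|\phi_a\|$, $a\in\mathcal Z_k$, have a Gram
matrix of norm at most $2$, and satisfy
$$h(\psi_a)+1\le\frac1k,\qquad\|\one_{\Omega_k}\psi_a\|\ge c_*,$$
where $c_*>0$ depends only on $d$ and $\theta$. We fix such an $\epsilon_k$.

Let $\lambda>-1$. Since $H+1\ge0$, we have
$\|(1-E_\lambda(H))\psi_a\|^2\le[k(\lambda+1)]^{-1}$. So for large $k$ and all
$a\in\mathcal Z_k$, $\|\one_{\Omega_k}E_\lambda(H)\psi_a\|\ge c_*/2$. Therefore
$$M_{\Omega_k}(\lambda)=\|\one_{\Omega_k}E_\lambda(H)\|_2^2
\ge\frac12\sum_{a\in\mathcal Z_k}\|\one_{\Omega_k}E_\lambda(H)\psi_a\|^2
\ge\frac{c_*^2}8\,k\,|\Omega_k| ,$$
the trace being understood in $[0,\infty]$. This ends the proof.
\end{proof}

\end{document}
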